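\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Toda lattice with a $t$-periodic driver]{The Toda lattice with a $t$-periodic driver:\\ Chaotic and subharmonic response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semi-infinite Toda lattice, initially at rest and driven by a particle with position $2at+h(\gamma t)$, where $h$ is periodic. Experiments of Deift, Kriecherbauer and Venakides indicate that, for subcritical $a$, the lattice eventually acquires the period of the driver. We show that this fails for large drivers, for every $a>-1$ and all sufficiently small $\gamma$. For an open set of profiles $h$, the position of the first particle, sampled once per period, follows any prescribed binary sequence if the rest position of the lattice is suitably chosen. In particular, the motion need not be asymptotically almost periodic, and the mean force and the asymptotic spectral density need not exist. Other open sets of profiles produce subharmonics of any given order. These results follow from an explicit recursion for the Dirichlet to Neumann map in the limit of large data, whose error is uniform in time.
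\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 37K60, 37K10, 34C28.}

\noindent{\small{\sc Keywords}: Toda lattice, time-periodic data, long-time asymptotics, symbolic dynamics.}

\section{Introduction}
A basic question about a wave medium forced periodically at one end is whether it eventually oscillates with the period of the forcing. We study this question for the Toda lattice
\begin{equation}\label{toda}
\ddot x_n=e^{x_{n-1}-x_n}-e^{x_n-x_{n+1}},\qquad n\ge1,\quad t>0,
\end{equation}
which starts from rest,
\begin{equation}\label{rest}
x_n(0)=s,\qquad \dot x_n(0)=0,\qquad n\geq 1,
\end{equation}
and is driven by
\begin{equation}\label{driver}
x_0(t)=2at+h(\gamma t).
\end{equation}
Here $h$ is $2\pi$-periodic and $\gamma>0$. A nonzero initial spacing can be removed by rescaling time, and the constant $s$ can be absorbed into $h$. The position $x_0$ plays the role of a Dirichlet datum, and the force $e^{x_0-x_1}$ that of the unknown Neumann value.

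For $h=0$, a reflection turns the problem into a Cauchy problem for the doubly infinite lattice, to which inverse scattering applies. If $|a|<1$, the particles come to rest relative to the driver; if $a>1$, they perform binary oscillations; and if $a<-1$, the driver leaves the lattice behind. See \cite{HFM,VDO,Kam,DKKZ}, and \cite{EMT} for general steplike data. Speeds with $|a|<1$ are called subcritical.

This reduction is lost when $h$ is not constant, see the discussion in \cite{Kri}. Deift, Kriecherbauer and Venakides \cite{DKV} observed numerically that, at subcritical speeds, the lattice near the driver settles into a motion of period $\tau=2\pi/\gamma$. They constructed such motions for small $h$. For the strongly nonlinear regime, they derived an integral equation for the asymptotic density of eigenvalues of the Lax operator, taking the existence of this density as an ansatz. Their work leaves open whether this picture holds regardless of the size of $h$. More broadly, Deift \cite[Problem 14]{Deift} has asked whether an integrable system remains integrable when it is forced at a boundary, or whether an explicit description of its long-time behavior may be impossible. Irregular behavior has been seen numerically in finite damped Toda chains \cite{GL} and for the sine-Gordon equation with a Robin condition \cite{ADP}. We know of no earlier proof of such behavior for (\ref{toda})--(\ref{driver}).

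Here we show that {\it the picture of \cite{DKV} fails for large drivers at every subcritical speed}. For all $a>-1$ and all long periods, there is an open set of profiles $h$ for which $x_1(j\tau)-2aj\tau$, $j=0,1,\dots$, can be made to follow any sequence of two well separated values by the choice of $s$ alone. For uncountably many $s$, the motion is then not asymptotically almost periodic and the eigenvalue density does not exist. We also find open sets of profiles for which the solution with $s=0$ cycles forever through $K$ disjoint regions, for any given $K\ge2$. All these sets contain trigonometric polynomials.

Our starting point is an idea of Lenells and Fokas \cite{LF}. For the nonlinear Schr\"odinger equation, they noted that a quotient of eigenfunction entries obeys a Riccati equation in $t$, and that the absence of singularities of this quotient in a part of the spectral plane determines the Neumann value to all orders for small data. We use this principle for large data. We prove that the corresponding quotient for the lattice, continued through the spectrum, is free of singularities in a fixed small disk at each of an infinite sequence of times. This bounds the influence of the infinitely many remaining degrees of freedom, and it reduces the Dirichlet to Neumann map to an iteration on an interval.

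Two further ideas are borrowed. Analytic continuation through the absolutely continuous spectrum, and the resulting lower bounds on Jacobi coefficients, are familiar from the theory of reflectionless operators \cite{Rem}. The final covering argument is the standard construction of a horseshoe, which was carried out for a bouncing ball in \cite{Holmes}.

\begin{remark}
Our drivers have amplitude $O(\tau)$, but their velocities are exponentially large in $\tau$. We make no claim about small or sinusoidal drivers, and nothing below conflicts with the existence theorems of \cite{DKV}. We do not show that the chaotic values of $s$ have positive measure, or that the subharmonic solutions converge to periodic ones.
\end{remark}

\section{Linear problem}
For comparison, we recall the classical fact that the harmonic lattice synchronizes with a periodic driver of any size.

\begin{proposition}
Let $\ddot x_n=x_{n-1}-2x_n+x_{n+1}$, and let (\ref{rest}) and (\ref{driver}) hold with $a=0$ and $h$ continuous. Then, for each $n\geq1$,
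$$x_n(t)=\int_0^\infty G_n(t')h(\gamma(t-t'))\,dt'+O(t^{-1/2}),\qquad G_n(t)=\frac{2n}{t}J_{2n}(2t).$$
\end{proposition}
\begin{proof}
The Laplace transform of $x_n-s$ is that of $x_0-s$ multiplied by $\big(\frac12(\sqrt{\kappa^2+4}-\kappa)\big)^{2n}$, which is the transform of $G_n$. It remains to note that $G_n(t)=O(t^{-3/2})$ and $\int_0^\infty G_n\,dt=1$.
\end{proof}

Thus the linear lattice forgets the value of $s$. We will see that the Toda lattice can keep revealing new information about $s$ forever.

\section{A large-amplitude approach}
From now on we fix $a>-1$ and write
$$\tau=\frac{2\pi}{\gamma},\qquad T=\frac\tau2,\qquad M=(1+a)T,\qquad t_k=kT.$$
The positive constants $c,C$ and all implied constants depend only on $a$, unless stated otherwise. We write $F\asymp G$ if $cG\le F\le CG$. For every continuous driver the solution is global and depends continuously on $s$, see Section \ref{eigsec}.

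\subsection{Main results}
\begin{theorem}[Chaotic response]\label{chaos}
For every sufficiently large $\tau$ there is a smooth $2\pi$-periodic function $h_0$ with the following property. Let $h$ be continuous and $2\pi$-periodic with $\|h-h_0\|_\infty\le1$, and let $A=M/1000$. Then for each sequence $\sigma_0,\sigma_1,\ldots\in\{-1,1\}$ there is an $s$ such that the solution of (\ref{toda})--(\ref{driver}) satisfies
\begin{align}
\big|x_1(j\tau)-2aj\tau-A\sigma_j\big|&\le C\log\tau,\label{pos}\\
\bigg|\log\int_{j\tau}^{(j+1)\tau}e^{x_0-x_1}dt-M-\frac{1-\sigma_j}{2}A\bigg|&\le C\log\tau\label{force}
\end{align}
for all $j\ge0$.
\end{theorem}

Let $L(t)$ be the Jacobi matrix with diagonal entries $\dot x_n+2$ and off-diagonal entries $e^{(x_n-x_{n+1})/2}$, $n\ge1$. Up to normalization, it is the Lax operator of \cite{DKV}. Its essential spectrum is $[0,4]$. For $\lambda>4$, let $N(t,\lambda)$ be the number of its eigenvalues in $(\lambda,\infty)$.

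\begin{corollary}\label{cor}
For each $h$ as in Theorem \ref{chaos}, there are uncountably many $s$ for which all of the following hold as $t\to\infty$:
\begin{enumerate}
\item[(i)] $x_1(t)-2at$ is not of the form $F(t)+o(1)$ with $F$ almost periodic.
\item[(ii)] The mean force $t^{-1}\int_0^te^{x_0-x_1}dt'$ has no limit.
\item[(iii)] $N(t,\lambda)/t$ has no limit for $\lambda$ in a set of positive measure.
\end{enumerate}
\end{corollary}

The next result requires no tuning of $s$.

\begin{theorem}[Subharmonic response]\label{sub}
Let $K\ge2$ be an integer, and put $A=M/(1000K)$, $c_0=0$, and $c_i=(9i+1)A$ for $1\le i<K$. For every sufficiently large $\tau$, depending on $a$ and $K$, there is a smooth $2\pi$-periodic function $h_0$ such that
$$\big|x_1(j\tau)-2aj\tau-c_{j\bmod K}\big|\le 2A,\qquad j\ge0,$$
whenever $h$ is continuous and $2\pi$-periodic, $\|h-h_0\|_\infty\le1$, and $|s|\le2A$. In particular, $x_1(t)-2at$ does not approach a function of period $n\tau$ unless $K$ divides $n$.
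\end{theorem}

\subsection{The Dirichlet to Neumann map}
Our drivers stay far from the lattice, except that once in each interval $[t_k,t_{k+1}]$ they deliver two pulses in rapid succession. Fix a smooth function $\varphi\geq0$ with support in $(0,1)$ and integral one, and let $\varphi_M(t)=e^{2M}\varphi(e^{2M}t)$.

\begin{definition}\label{burst}
A {\it burst} is a triple $(b^-,b^+,Y)$ of numbers in $[-\frac M{100},\frac M{100}]$ with $b^-\le b^+$. Its {\it profile} is
$$f(t)=e^{-2M}+e^{M+b^-/2}\varphi_M(t)+e^{M+b^+/2}\varphi_M(t-\delta),\qquad \delta=e^{Y-M-b^-/2}.$$
A continuous driver $x_0$ {\it follows} the bursts $(b_k^-,b_k^+,Y_k)$, $k\ge0$, with profiles $f_k$, if
$$\big|x_0(t_k+t)-2a(t_k+t)-\log f_k(t)\big|\le1,\qquad 0\le t\le T,\quad k\ge0.$$
\end{definition}

If two bursts alternate and $M$ is large, then $h_0(\gamma(t_k+t))=\log f_k(t)$ defines a smooth $2\pi$-periodic function $h_0$. Every driver (\ref{driver}) with $\|h-h_0\|_\infty\le1$ follows these bursts. We record the response by means of
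$$y_k=x_1(t_k)-2at_k,\qquad I_k=\int_{t_k}^{t_{k+1}}e^{x_0-x_1}dt.$$
Note that $y_0=s$.

\begin{theorem}\label{rec}
There is a constant $C_0$ such that the following holds for all large $M$, with $E=C_0\log M$. Let $x_0$ follow a sequence of bursts, let $x_n$ solve (\ref{toda})--(\ref{rest}), and suppose $|y_i|\le M/100$ for $0\le i\le k$. Then there is a number $b\in[b_k^-,b_k^+]$ such that
\begin{equation}\label{map}
|y_{k+1}+y_k-b|\le E,\qquad
b=\begin{cases}b_k^-&\text{if }y_k\le Y_k-E,\\ b_k^+&\text{if }y_k\ge Y_k+E.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{imp}
\big|\log I_k-M-\tfrac12(y_{k+1}-y_k)\big|\le E.
\end{equation}
\end{theorem}

The essential point is that $E$ does not depend on $k$. We prove Theorem \ref{rec} in Section \ref{proofsec}. First we deduce the results stated above, using that $E/A\to0$ as $\tau\to\infty$.

\subsection{Construction of the responses}
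\begin{proof}[Proof of Theorem \ref{chaos}]
Use the burst $(0,4A,A)$ for even $k$ and $(-4A,6A,A)$ for odd $k$. Let $Z_{\pm1}=[\pm A-3E,\pm A+3E]$. Suppose $y_{2i}\in Z_{-1}\cup Z_1$ for all $i\le j$. Then (\ref{map}) gives inductively
\begin{equation}\label{odd}
-A-4E\le y_{2i+1}\le 3A+4E,\qquad i\le j,
\end{equation}
so Theorem \ref{rec} applies for $k\le2j+1$. At the endpoints of $Z_{\pm1}$ it yields
$$\begin{array}{c|c|c}
y_{2j}&y_{2j+1}&y_{2j+2}\\ \hline
-A-3E&[A+2E,\,A+4E]&\ge 5A-5E\\
-A+3E&[A-4E,\,A-2E]&\le-5A+5E\\
A-3E&[-A+2E,\,-A+4E]&\le-3A\\
A+3E&[3A-4E,\,3A-2E]&\ge3A.
\end{array}$$

We construct nested compact intervals $S_j$ such that the continuous function $s\mapsto y_{2j}(s)$ maps $S_j$ onto $Z_{\sigma_j}$. Take $S_0=Z_{\sigma_0}$. Given $S_j$, the table shows that $y_{2j+2}(S_j)$ contains $[-2A,2A]$, and hence $Z_{\sigma_{j+1}}$. Therefore some compact subinterval $S_{j+1}$ is mapped exactly onto $Z_{\sigma_{j+1}}$. Any $s\in\bigcap_jS_j$ satisfies (\ref{pos}).

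For such an $s$ we have $|y_{2j+1}-A|\le E$, because otherwise (\ref{map}) and (\ref{odd}) would give $|y_{2j+2}|\ge3A-5E$. By (\ref{imp}),
$$\log I_{2j}=M+\tfrac{1-\sigma_j}2A+O(E),\qquad \log I_{2j+1}\le M+O(E).$$
This proves (\ref{force}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, parts (i) and (ii)]
Let $\sigma$ consist of alternating blocks of $1$'s and $-1$'s, such that the ratio of the length of a block to the total length of the preceding blocks tends to infinity. There are uncountably many such sequences, and by (\ref{pos}) they give different values of $s$. The arithmetic means of $x_1(j\tau)-2aj\tau$ have limit points near both $A$ and $-A$. Since the samples of an almost periodic function have a mean, (i) follows. By (\ref{force}), the mean force has limit points $e^{M+O(\log M)}$ and $e^{M+A+O(\log M)}$, which gives (ii). Part (iii) is proved in Section \ref{denssec}.
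\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Use the burst $(-A,A,0)$ for even $k$ and
$$\big({-9}(K-1)A,\ 10A,\ (4-9(K-1))A\big)$$
for odd $k$. All positions that occur below have modulus at most $M/100$, so Theorem \ref{rec} applies throughout.

If $|y_{2j}|\le2A$, then (\ref{map}) gives $|y_{2j+1}|\le A+2E$, and hence $|y_{2j+2}-c_1|\le A+3E$. Next suppose $y_{2j}=c_i+d$ with $1\le i<K$ and $|d|\le2A$. Then $|y_{2j+1}+9iA+d|\le E$. Thus $y_{2j+1}$ lies above the threshold of the odd burst if $i<K-1$ and below it if $i=K-1$, in both cases by more than $E$. It follows that
$$|y_{2j+2}-c_{(i+1)\bmod K}-d|\le2E.$$
During one cycle of $K$ periods, the distance to the current center therefore stays below $A+(2K+1)E\le2A$. The theorem follows by induction on the cycles, since the intervals $[c_i-2A,c_i+2A]$ are disjoint.
\end{proof}

\section{Eigenfunctions}\label{eigsec}
The functions $\xi_n=x_n+2t$ also satisfy (\ref{toda}). Put $p_n=\dot\xi_n$ and $\beta_n=e^{\xi_n-\xi_{n+1}}$, and abbreviate
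$$q=e^{\xi_0},\qquad r=e^{-\xi_1},\qquad p=p_1,\qquad\beta=\beta_1.$$
The force exerted by the driver is $qr$, and
\begin{equation}\label{ode}
\dot r=-pr,\qquad\dot p=qr-\beta,\qquad\dot\beta=(p-p_2)\beta.
\end{equation}
Let $B$ be the skew-symmetric tridiagonal matrix with $B_{n+1,n}=\frac12\sqrt{\beta_n}$, and let $\Pi$ be the projection onto the first basis vector $e_1$. As in \cite{DKV}, the lattice equations take the form
\begin{equation}\label{lax}
\dot L=[B,L]+qr\,\Pi.
\end{equation}
Hence $L(t)$ is unitarily equivalent to $L(0)+\int_0^tqr\,\Pi_{t'}\,dt'$, where the $\Pi_{t'}$ are orthogonal projections of rank one. Since $L(0)$ has spectrum $[0,4]$,
$$0\le L(t)\le 4+\int_0^tqr\,dt'.$$
In particular $p_np_{n+1}\ge\beta_n>0$ and $p_n>0$. Thus {\it each $\xi_n$, $n\geq1$, is increasing} and $r$ is decreasing. The equations for $r$, $p_n$, $\sqrt{\beta_n}$ form an ordinary differential equation in $l^\infty$, and these bounds exclude blow-up. Its solution is therefore global, and it is continuous in $s$.

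\subsection{The Riccati equation}
Define
$$w(t,z)=r\,\langle e_1,(z-L)^{-1}e_1\rangle=\int_0^\infty\frac{d\rho_t(\mu)}{z-\mu}.$$
The positive measure $\rho_t$ has mass $r$ and first moment $rp$. Let $G=w/r$. From (\ref{lax}) and $Be_1=\frac12(L-p)e_1$ we get $\dot G=1-(z-p)G+qrG^2$, that is,
\begin{equation}\label{ric}
\dot w=-zw+r+qw^2.
\end{equation}
If $L'\geq0$ denotes $L$ with its first row and column removed, then
\begin{equation}\label{strip}
\frac rw=z-p-W,\qquad W=\beta\,\langle e_1,(z-L')^{-1}e_1\rangle.
\end{equation}
The positive function $U(t)=-w(t,-1)$ satisfies
\begin{equation}\label{U}
\dot U=U-r-qU^2,\qquad \frac r{1+p}\le U\le r,\qquad U\le\frac{r}{p-\beta}\quad\text{if }p>\beta.
\end{equation}
Here the lower bound is Jensen's inequality, and the last bound follows from (\ref{strip}).

\subsection{Continuation through the spectrum}
Equation (\ref{ric}) is solved by the quotient $\theta/\phi$ whenever
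\begin{equation}\label{sys}
\dot\phi=-q\theta,\qquad\dot\theta=-z\theta+r\phi.
\end{equation}
In terms of $\psi=\theta/r$, this system becomes, by (\ref{ode}),
\begin{equation}\label{psi}
\ddot\psi+(z-p)\dot\psi+\beta\psi=0,\qquad\phi=\dot\psi+(z-p)\psi.
\end{equation}
For $z\in\Omega=\mathbb C\setminus((-\infty,0]\cup[4,\infty))$, we select the solution with
$$\psi(0,z)=1,\qquad\dot\psi(0,z)=1-\frac z2+\frac i2\sqrt{z(4-z)},\qquad\re\sqrt{z(4-z)}>0.$$
It is analytic in $\Omega$. For $\im z>0$ we have $\dot\psi(0,z)=-W(0,z)$, because the lattice starts from rest. Uniqueness for (\ref{ric}) then gives
$$w=\theta/\phi,\qquad W=-\dot\psi/\psi$$
for all $t$. We use these formulas to continue $w$ and $W$ meromorphically from the upper half-plane to $\Omega$. Set $m=z/2-p-W$ and
$$Q(t,z)=e^{t\re z}\,r\Big(\im(\dot\psi\bar\psi)+\tfrac12\im z\,|\psi|^2\Big)=e^{t\re z}\,r|\psi|^2\im m.$$
Equations (\ref{ode}) and (\ref{psi}) give the Lagrange identity
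\begin{equation}\label{Q}
\dot Q=-\tfrac12\im z\,(p-\re z)\,e^{t\re z}\,r|\psi|^2.
\end{equation}
We have $Q(0,z)>0$ throughout $\Omega$. If $\im z>0$, then $\im m\ge\frac12\im z$ by (\ref{strip}), so $Q>0$ for all $t$. If $z=x\in(0,4)$, then $Q$ is constant in $t$. Hence $\psi$ and $\phi$ do not vanish there, and
\begin{equation}\label{dens}
|\im w(t,x)|=\frac{r\im m}{|x-p-W|^2}=\frac{e^{-xt}Q(0,x)}{|\phi(t,x)|^2}.
\end{equation}
This is $\pi$ times the density of $\rho_t$ at $x$. In the lower half-plane the sign of $Q$ is not automatic, and this sign is what we shall need to control.

\begin{lemma}\label{harnack}
Let $0<\eta<1$, $D=\{|z-\eta|<\eta\}$, and $\mathcal J=[\eta/2,3\eta/2]$. If $Q(t,z)>0$ for all $z\in D$, then
$$\im m(t,x)\ge c\eta,\qquad|W(t,x)|\le C\big(\eta+\beta(t)/\eta\big),\qquad x\in\mathcal J.$$
\end{lemma}
\begin{proof}
The hypothesis implies that $\psi(t,\cdot)$ has no zeros in $D$ and that $m(t,\cdot)$ maps $D$ analytically into the upper half-plane. At $z_*=\eta+i\eta/2$, equation (\ref{strip}) gives $|W|\le2\beta/\eta$ and $\eta/4\le\im m\le\eta/4+2\beta/\eta$. By the Schwarz--Pick lemma, $\im m(x)\asymp\im m(z_*)$ and $|m(x)-m(z_*)|\le C\im m(z_*)$ for $x\in\mathcal J$.
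\end{proof}

\section{Proof of Theorem \ref{rec}}\label{proofsec}
\subsection{Motivation}
The first pulse gives the first particle a velocity of order $e^{M+b^-/2-y_k}$. If $y_k<Y_k$, the particle is out of reach when the second pulse arrives. If $y_k>Y_k$, it has hardly moved, and the second pulse determines its velocity. In either case the final velocity $V$ is carried off by a soliton, which displaces the lattice by about $2\log V$. The lattice then expands freely, and in the frame $\xi_n$ its edge is almost at rest. This suggests $y_{k+1}\approx y_k+2\log V-2M$, which is (\ref{map}).

The difficulty is that the lattice does not return to equilibrium between bursts. After many bursts, the edge might move at a different speed, or a large gap might open behind the first particle. Lemma \ref{harnack} excludes this, provided that $Q$ remains positive in $D$. By (\ref{Q}), $Q$ increases in the lower half of $D$ except when $p<\re z$. We show that the gain during the bursts outweighs the loss during these slow phases.

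\subsection{Proof of Theorem \ref{rec}}
Let $M$ be large. Use $\eta=T^{-4}$ in the definitions of $D$ and $\mathcal J$, and put
$$P=7(1+a)+2,\qquad P'=(P+1)e^P,\qquad r_k=r(t_k)=e^{-y_k-2kM}.$$
By Definition \ref{burst}, $r_kq(t_k+t)\asymp e^{-y_k+2(1+a)t}f_k(t)$ for $0\le t\le T$. The constant term and the two pulses in $f_k$ thus contribute to $r_k\int_{t_k}^{t_{k+1}}q\,dt$ the amounts
\begin{equation}\label{masses}
O(e^{-y_k}),\qquad\asymp V^-,\qquad\asymp V^+,\qquad\text{where }V^\pm=e^{M+b_k^\pm/2-y_k}.
\end{equation}
Each pulse lasts at most $e^{-2M}$, and the delay between them satisfies $e^{-1.02M}\le\delta\le e^{-0.98M}$. We call $t_k$ {\it calm} if
$$p(t_k)\le P,\qquad\beta(t_k)\le P',\qquad y_k\le M/10.$$

\medskip\noindent{\bf Step 1.}
Suppose $t_k$ is calm. We claim that $\xi_1-\xi_1(t_k)$ reaches the values $1$ and $M/10$ at times $t_k'<t_k''\le t_k+e^{-M/2}$.

As long as $\xi_1-\xi_1(t_k)\le M/10$ and $t\le t_k+e^{-M/2}$, the monotonicity of $\xi_2$ gives
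\begin{equation}\label{beta}
\beta\le P'e^{M/10},\qquad\int_{t_k}^t\beta\,dt'\le P'e^{-2M/5}.
\end{equation}
If the claim were false, the first pulse would therefore produce a velocity $p\ge cV^-e^{-M/10}\ge ce^{0.79M}$ that persists until $t_k+e^{-M/2}$. The displacement would be at least $ce^{0.29M}$, a contradiction. Since $p\ge e^{M/2}$ somewhere in $[t_k,t_k']$, equations (\ref{ode}) and (\ref{beta}) also give
\begin{equation}\label{fast1}
p\ge1\quad\text{on }[t_k',t_k''].
\end{equation}

For $z\in D$, let $v=(v_1,v_2)=\big(\psi,\ e^{z(t-t_k)}(r/r_k)\dot\psi\big)$. By (\ref{psi}),
$$\dot v_1=e^{-z(t-t_k)}\frac{r_k}r\,v_2,\qquad\dot v_2=-e^{z(t-t_k)}\frac{r\beta}{r_k}\,v_1.$$
On $[t_k,t_k'']$ we have $r_k/r\le e^{M/10}$ and $r\beta=e^{-\xi_2}\le P'r_k$. Hence
\begin{equation}\label{v}
|v(t)-v(t_k)|\le Ce^{-2M/5}|v(t_k)|,\qquad t_k\le t\le t_k''.
\end{equation}

We call $k$ {\it good} if $t_k$ is calm and $Q(t_k',z)>0$ for all $z\in D$. Suppose $k$ is good and $x\in\mathcal J$. Lemma \ref{harnack} applies at $t_k'$, where $\beta\le eP'$, and gives $|v_2|\le C|v_1|/\eta$ there. By (\ref{v}), this bound persists on $[t_k,t_k'']$, and $|\psi|$ varies by at most a factor $2$. Since $Q(\cdot,x)$ is constant, we conclude that
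\begin{equation}\label{good}
|W(t,x)|\le\frac{Cr_k}{\eta\,r(t)},\qquad c\eta r_k\le r(t)\im m(t,x)\le\frac{Cr_k}\eta,\qquad t_k\le t\le t_k''.
\end{equation}

The index $0$ is good if $|y_0|\le M/100$. Indeed, $p(0)=2$ and $\beta(0)=1$. Also $p\ge1$ on $[0,t_0']$ by (\ref{beta}), so that (\ref{Q}) shows $Q(t_0',z)\geq Q(0,z)>0$ in the lower half of $D$.

In the remaining steps we assume that $k$ is good and $|y_k|\le M/100$. We prove (\ref{map}), (\ref{imp}), and that $k+1$ is good. The theorem then follows by induction.

\medskip\noindent{\bf Step 2.}
We determine $V=p(t_k'')$. Note that $e^{0.98M}\le V^-\le V^+\le e^{1.02M}$. By (\ref{ode}) and (\ref{masses}), $p\le CV^+$ on $[t_k,t_{k+1}]$, and $p\le CV^-$ before the second pulse. Thus $\xi_1$ moves by $o(1)$ during either pulse. The first pulse therefore delivers an impulse $\asymp V^-$, and by (\ref{beta}) we have $p\ge cV^-$ from its end until $t_k''$. In particular $cV^-\le V\le CV^+$.

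Now $V^-\delta=e^{Y_k-y_k}$. If $y_k\le Y_k-2\log M$, then $V^-\delta\ge M^2$, so $t_k''$ precedes the second pulse and $V\asymp V^-$. If $y_k\ge Y_k$, then $\xi_1$ has advanced by only $O(1)$ when the second pulse ends. This pulse then delivers an impulse $\asymp V^+$ before $t_k''$, and $V\asymp V^+$. In all cases
\begin{equation}\label{V}
V\asymp e^{M+b/2-y_k}
\end{equation}
for some $b\in[b_k^-,b_k^+]$ which satisfies the second condition in (\ref{map}) if $C_0\ge2$.

\medskip\noindent{\bf Step 3.}
We show that the driver loses contact with the lattice. Let $u=r(t_k'')/V=r_ke^{-M/10}/V$. By (\ref{masses}) and (\ref{V}),
\begin{equation}\label{eps}
\varepsilon:=u\int_{t_k}^{t_{k+1}}q\,dt\le Ce^{-0.06M}.
\end{equation}
The impulse delivered before $t_k''$ is $V+O(1)$, and the impulse delivered afterwards is at most $\varepsilon V$. Hence
\begin{equation}\label{IV}
I_k\asymp V.
\end{equation}

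By (\ref{U}) and (\ref{beta}), $U(t_k'')\le2u$. Integrating the inequality $\dot U\le U-r$, we find that $U\le6u$ on $[t_k'',t_k''+1]$ and that the integral of $r$ over this interval is at most $6u$. Since $r$ decreases,
\begin{equation}\label{rsmall}
r(t_k''+1)\le6u,\qquad\int_{t_k''}^{t_{k+1}}r\,dt\le6uT.
\end{equation}
Define $\bar t\in(t_k'',t_k''+1)$ by $r(\bar t)=20u$. Then $1+p\ge r/U\ge3$ on $[t_k'',\bar t\,]$. Together with (\ref{fast1}), this gives
\begin{equation}\label{fast2}
p\ge1\quad\text{on }[t_k',\bar t\,].
\end{equation}
The impulse delivered after $\bar t$ is at most $20\varepsilon$, so
\begin{equation}\label{mono}
p(t')\le p(t)+20\varepsilon,\qquad\bar t\le t\le t'\le t_{k+1}.
\end{equation}

\medskip\noindent{\bf Step 4.}
We bound the displacement from above and show that $t_{k+1}$ is calm. Let $x\in\mathcal J$. At time $t_k''$, (\ref{good}) gives $|x-p-W|=V(1+o(1))$, and hence $|\theta|\le2u|\phi|$. Taking suprema over $[t_k'',t_{k+1}]$, we obtain from (\ref{sys}), (\ref{eps}), and (\ref{rsmall}) that
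$$\sup|\theta|\le CuT\sup|\phi|,\qquad\sup|\phi-\phi(t_k'')|\le CT\varepsilon\sup|\phi|.$$
Thus $|\phi(t_{k+1})|\asymp|\phi(t_k'')|$. By the last expression in (\ref{dens}), $|\im w|$ changes by only a bounded factor between these two times. At $t_k''$ we estimate it by the middle expression and (\ref{good}). This yields
\begin{equation}\label{key}
\frac{c\eta r_k}{V^2}\le|\im w(t_{k+1},x)|\le\frac{Cr_k}{\eta V^2},\qquad x\in\mathcal J.
\end{equation}
The measure $\rho_{t_{k+1}}$ has mass $r_{k+1}$, so integration over $\mathcal J$ gives
\begin{equation}\label{lower}
r_{k+1}\ge c\eta^2r_k/V^2.
\end{equation}
By (\ref{V}), it follows that $\xi_1$ advances by at most $3M$ during $[t_k,t_{k+1}]$ and that $y_{k+1}\le b-y_k+C\log M\le M/10$.

Let $t\in[t_k+T/2,t_{k+1}]$. By (\ref{mono}), $p\ge p(t)-20\varepsilon$ on $[t_k+2,t_k+T/2]$. Hence $(T/2-2)(p(t)-20\varepsilon)\le3M$, and
\begin{equation}\label{slow}
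p\le P\quad\text{on }[t_k+T/2,\,t_{k+1}].
\end{equation}
On $[t_{k+1}-1,t_{k+1}]$, equations (\ref{ode}) now give $\int\beta\,dt\le P+1$ and $\dot\beta\le P\beta$. Therefore $\beta(t_{k+1})\le P'$. Thus $t_{k+1}$ is calm. In particular, $t_{k+1}'$ is defined and (\ref{v}) holds for the next burst.

\medskip\noindent{\bf Step 5.}
We show that $k+1$ is good. By (\ref{Q}), it suffices to prove that
\begin{equation}\label{poincare}
\int_{t_k'}^{t_{k+1}'}(p-\re z)\,e^{t\re z}\,r|\psi|^2\,dt\ge0,\qquad z\in D.
\end{equation}
Define $t^*$ by $\xi_1(t^*)=\xi_1(t_{k+1})-1$. Since $r(t^*)=er_{k+1}<20u$, we have $\bar t<t^*<t_{k+1}$. Somewhere in $[t^*,t_{k+1}]$ we have $p\ge1/T$. Hence (\ref{fast2}) and (\ref{mono}) show that $p\ge2\eta>\re z$ on $[t_k',t^*]$, and this interval contributes nonnegatively to (\ref{poincare}).

On the remaining interval $X=[t^*,t_{k+1}']$ we have $r\asymp r_{k+1}$, and $e^{t\re z}$ varies by at most a factor $2$. Write $\psi_*=\psi(t_{k+1})$, $\phi_*=\phi(t_{k+1})$, and $\nu=|\psi_*|+|\phi_*|$. We will show that
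\begin{equation}\label{two}
\int_X|\psi|^2dt\le CT^3\nu^2,\qquad\int_Xp\,|\psi|^2dt\ge c\nu^2.
\end{equation}
Since $\re z\le2T^{-4}$, these bounds imply (\ref{poincare}) for large $T$.

On $[t^*,t_{k+1}]$, let $\Theta=\theta/r_{k+1}$, so that $|\Theta|\asymp|\psi|$. By (\ref{sys}),
$$\dot\phi=-qr_{k+1}\Theta,\qquad\dot\Theta=-z\Theta+\frac r{r_{k+1}}\phi.$$
On this interval $\int qr_{k+1}dt\le6\varepsilon$ and $1\le r/r_{k+1}\le e$, and we have $|z|\le2T^{-4}$. Integrating backwards from $t_{k+1}$, we first find $|\Theta|\le CT\nu$ and $|\phi-\phi_*|\le CT\varepsilon\nu$. Substituting these bounds into the equation for $\Theta$ gives
\begin{equation}\label{Theta}
\Theta(t)=\psi_*-R(t)\phi_*+O(T^{-2}\nu),\qquad R(t)=\int_t^{t_{k+1}}\frac{r}{r_{k+1}}\,dt'.
\end{equation}
On $[t_{k+1},t_{k+1}']$, we use (\ref{v}) and the bound $|\dot\psi(t_{k+1})|\le C\nu$, which follows from (\ref{psi}). They give
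\begin{equation}\label{next}
\psi(t)=\psi_*+O(e^{-2M/5}\nu).
\end{equation}
The first bound in (\ref{two}) follows from (\ref{Theta}) and (\ref{next}).

For the second bound, recall that $p\,dt=d\xi_1$. If $|\psi_*|\ge|\phi_*|/(4P)$, then (\ref{next}) gives $|\psi|\ge c\nu$ on $[t_{k+1},t_{k+1}']$, where $\xi_1$ advances by $1$. Otherwise, consider the part of $X$ on which $\xi_1\le\xi_1(t_{k+1})-\frac12$. There $R(t)\ge t_{k+1}-t\ge1/(2P)$ by (\ref{slow}). Hence (\ref{Theta}) gives $|\psi|\ge c\nu$ on this part, where $\xi_1$ advances by $\frac12$. This proves (\ref{two}), and so $k+1$ is good.

\medskip\noindent{\bf Step 6.}
We may now use (\ref{good}) with $k+1$ in place of $k$, at time $t_{k+1}$. Together with (\ref{dens}) and $p(t_{k+1})\le P$, it gives
\begin{equation}\label{edge}
|\im w(t_{k+1},x)|\ge c\eta^3r_{k+1},\qquad x\in\mathcal J.
\end{equation}
Comparing with (\ref{key}) and recalling (\ref{lower}), we obtain
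$$c\eta^2\le\frac{r_{k+1}V^2}{r_k}\le C\eta^{-4}.$$
Therefore $y_{k+1}-y_k=2\log V-2M+O(\log M)$. In view of (\ref{V}) and (\ref{IV}), this proves (\ref{map}) and (\ref{imp}) with a constant $C_0$ that depends only on $a$. \qed

\subsection{Proof of Corollary \ref{cor}, part (iii)}\label{denssec}
Take $s$ as in the proof of parts (i) and (ii). The eigenvalues $\mu_i(t)>4$ of $L(t)$ are simple, and (\ref{lax}) gives $\dot\mu_i=q\rho_t(\{\mu_i\})$. Hence, for $\lambda_0\ge4$,
$$\int_{\lambda_0}^\infty N(t,\lambda)\,d\lambda=\int_0^tq\,\rho_{t'}((\lambda_0,\infty))\,dt',\qquad
\int_5^\infty(\lambda-5)N(t,\lambda)\,d\lambda\le\int_0^tqrp\,dt'.$$
For fixed $\tau$, the impulses $I_k$ and the velocity $p$ are bounded by Steps 2 and 3. The last integral is thus $O(t)$, and so is $N(t,5)\le\int_4^5N\,d\lambda$. If $N(t,\lambda)/t$ converged for almost every $\lambda>5$, then $t^{-1}\int_5^\infty N\,d\lambda$ would converge as well.

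On the other hand, $\rho_t([0,5])\le6U$, and $qU\le1-\dot U/U$ by (\ref{U}). Consequently,
$$\int_{t_k}^{t_{k+1}}q\,\rho_t([0,5])\,dt\le6T+6\log\frac{(1+P)r_k}{r_{k+1}}\le CT.$$
For $t\geq T$, the quantity $t^{-1}\int_5^\infty N\,d\lambda$ therefore differs from the mean force by at most $C$. The mean force has two limit points whose distance is exponentially large in $M$. This is a contradiction. \qed

\begin{remark}
The irregular motion is not confined to the first particle. Under the hypotheses of Theorem \ref{rec},
$$|x_n(t_{k+1})-x_1(t_{k+1})|\le Cn\log M,\qquad 1\le n\le T/4,$$
so a block of order $\tau/\log\tau$ particles follows the sequence in Theorem \ref{chaos}.

For the upper bound on $x_n-x_1$, note that $e^{-\xi_n}=r\beta_1\cdots\beta_{n-1}$ is the minimum of $\int F^2d\rho_t$ over real monic polynomials $F$ of degree $n-1$. By (\ref{edge}), this minimum is at least $r_{k+1}(c\eta)^{2n+2}$ at time $t_{k+1}$.

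For the lower bound, regard $\xi_n$ as the driver of the particles behind it. The analogue of (\ref{U}) is $\dot U_n=U_n-e^{-\xi_{n+1}}-e^{\xi_n}U_n^2$ with $U_n>0$. It gives $U_n(t+1)\le e^{1-\xi_n(t)}$ and $e^{-\xi_{n+1}(t+2)}\le eU_n(t+1)$. Thus $\xi_{n+1}(t+2)\ge\xi_n(t)-2$. Iterating this inequality and using (\ref{slow}) gives $\xi_n(t_{k+1})\ge\xi_1(t_{k+1})-Cn$.
\end{remark}

\end{document}
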